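\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\qed}{\hfill$\square$\par\vskip12pt}

\begin{document}
\title{A Short Proof of Audenaert's Theorem on Anti-L\"owner Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Audenaert says that if all $2N\times 2N$ matrices
$K_g=\left(\frac{g(x_i)+g(x_j)}{x_i+x_j}\right)$ of a function $g$ are positive semidefinite,
then $g(\sqrt{x})\sqrt{x}$ is matrix monotone and $g(\sqrt{x})/\sqrt{x}$ is matrix monotone decreasing,
both of order $N$. We give a short proof by elementary linear algebra.
When $K_g$ is positive definite, its Gram vectors define a skew-symmetric matrix, and diagonalising that matrix
writes $g$, at the points $x_i$, as a non-negative combination of functions $x/(x^2+t)$.
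The theorem thus reduces to the fact that inversion reverses the order of positive definite matrices.
The proof uses no determinants, no regularity of $g$ and no part of L\"owner's theory.
\end{abstract}

\section{Introduction}
Let $f$ be a real function on an interval. One says that $f$ is \textit{matrix monotone of order $N$} when
$f(A)\le f(B)$ for all $N\times N$ Hermitian matrices $A\le B$ whose eigenvalues lie in that interval,
and \textit{matrix monotone decreasing of order $N$} when $-f$ has this property.
For $N\ge2$, L\"owner's theorem expresses matrix monotonicity as positivity of the $N\times N$
matrices $L_f$ of divided differences of $f$; see \cite{donoghue}.

Now let $g$ be a real function on $(a,b)$, where $0\le a<b\le\infty$. Its \textit{anti-L\"owner matrix},
or Kwong matrix, at distinct points $x_1,\ldots,x_n\in(a,b)$ is
$$
K_g=\left(\frac{g(x_i)+g(x_j)}{x_i+x_j}\right)_{i,j=1}^n .
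$$
If all these $n\times n$ matrices are positive semidefinite, $g$ is an \textit{anti-L\"owner function of order $n$}.
Kwong \cite{kwong} showed that non-negative operator monotone functions on $(0,\infty)$ are anti-L\"owner
of every order, and Bhatia (\cite{bhatia}, p.~195) asked for a description of the whole class.

Audenaert \cite{audenaert} settled the question by proving Theorem \ref{th:main} below.
His proof first establishes the continuity of $g$. It then shows, by Gaussian elimination, that the principal minors
of $K_g$ keep their signs when pairs $(x_i,g(x_i))$ are replaced by their negatives.
Next, $2N$ points are made to merge in pairs, a limit that involves the derivative of $g$ and gives $K_g\pm L_g\ge0$.
Finally, L\"owner's theorem turns these inequalities into matrix monotonicity.
Later work on these matrices treats conditional negativity \cite{HS}, functions on $(0,1)$ \cite{MST},
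inertia \cite{BJ} and infinite divisibility \cite{suzuki}.

The proof given here needs none of those four steps. We fix $A\le B$ and use a single anti-L\"owner matrix,
taken at the square roots of the eigenvalues of $A$ and $B$, to replace $g$ by a rational function for which the
conclusion is evident.

The ideas behind this come from interpolation theory. The matrix $K_g$ is a Pick matrix for the right half-plane.
Suzuki (\cite{suzuki}, Section 2.2) uses this fact, with the theorems of Pick and Montel, to continue anti-L\"owner
functions of every order analytically. Our Theorem \ref{th:interp} is essentially the non-degenerate, real-node case
of Pick's theorem in the form given by Youla and Saito \cite{YS}.
Proving such results through an operator defined on Gram vectors is the method of Sz.-Nagy and Kor\'anyi \cite{SK},
and our skew-symmetric matrix is a coordinate-free version of the one in the realisation formula reviewed in
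Section 2 of \cite{HMVW}. The passage from interpolation at $2N$ points to monotonicity of order $N$ occurs in the work of
Ameur, Kaijser and Silvestrov \cite{AKS}, and a dual form of it in that of Sparr \cite{sparr}.
What this note contributes is the combination of these ideas into a direct proof of Audenaert's finite-order theorem,
in which the interpolation step takes only a few lines. None of the results just cited is assumed.

\section{Main results}
Our aim is to prove the following statement, which is Theorem 2.1 of \cite{audenaert} (stated there for $N\ge2$).

\begin{theorem}[Audenaert]\label{th:main}
Let $0\le a<b\le\infty$ and $N\ge1$, and let $g:(a,b)\to\mathbb{R}$ be anti-L\"owner of order $2N$. Then the functions
$$
f(x)=g(\sqrt{x})\sqrt{x},\qquad h(x)=g(\sqrt{x})/\sqrt{x}
$$
are non-negative on $(a^2,b^2)$. On this interval $f$ is matrix monotone of order $N$ and $h$ is
matrix monotone decreasing of order $N$.
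\end{theorem}

The basic examples of anti-L\"owner functions are $\phi_t(x)=x/(x^2+t)$, $t\ge0$. As observed in \cite{audenaert},
\begin{equation}\label{eq:basic}
\frac{\phi_t(x_i)+\phi_t(x_j)}{x_i+x_j}=\frac{t+x_ix_j}{(x_i^2+t)(x_j^2+t)},
\end{equation}
and the right-hand side defines a sum of two positive semidefinite matrices of rank at most one.
Our one tool is a converse: every positive definite matrix of divided sums is built from these examples.

\begin{theorem}\label{th:interp}
Let $x_1,\ldots,x_n$ and $g_1,\ldots,g_n$ be real numbers with $x_i+x_j\ne0$ for all $i,j$. If
$K=\left(\frac{g_i+g_j}{x_i+x_j}\right)_{i,j=1}^n$ is positive definite, then there are numbers $m_k,t_k\ge0$ such that
\begin{equation}\label{eq:interp}
\frac{g_j}{x_j}=\sum_{k=1}^n\frac{m_k}{x_j^2+t_k},\qquad j=1,\ldots,n.
\end{equation}
\end{theorem}

The other two main results of \cite{audenaert} also follow from Theorem \ref{th:interp}.
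Neither is needed for Theorem \ref{th:main}.
The first is the answer to Bhatia's question. In \cite{audenaert} it is deduced, on $(0,\infty)$, from L\"owner's integral
representation of operator monotone functions. Here it is obtained directly, on any interval $(a,b)$ as above.

\begin{corollary}\label{cor:int}
A function $g:(a,b)\to\mathbb{R}$ is anti-L\"owner of every order if and only if
\begin{equation}\label{eq:int}
g(x)=\frac{\alpha}{x}+\beta x+\int_{(0,\infty)}\frac{x}{x^2+t}\,d\mu(t),\qquad a<x<b,
\end{equation}
for some $\alpha,\beta\ge0$ and some positive Borel measure $\mu$ for which the integral is finite.
\end{corollary}

The second is the invariance under sign changes on which the original proof rests.

\begin{corollary}\label{cor:sign}
Let $x_1,\ldots,x_n$ be distinct positive numbers and let $g_1,\ldots,g_n$ be real. If
$$
Z(s)=\left(\frac{s_ig_i+s_jg_j}{s_ix_i+s_jx_j}\right)_{i,j=1}^n
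$$
is positive semidefinite for one $s\in\{-1,1\}^n$, then it is so for every $s$.
\end{corollary}

Theorem 2.2 of \cite{audenaert} is the case of $2N$ distinct points $y_1,\ldots,y_N$, $y_1+\delta,\ldots,y_N+\delta$,
where one compares $2N$ plus signs with $N$ plus signs followed by $N$ minus signs.

\section{Proofs}
We first recall two textbook facts.

\begin{proposition}\label{prop:facts}
(i) For distinct positive $x_1,\ldots,x_n$, the Cauchy matrix $C=\left(1/(x_i+x_j)\right)_{i,j=1}^n$ is positive definite.

(ii) If $X\le Y$ are positive definite matrices, then $X^{-1}\ge Y^{-1}$.
\end{proposition}
\textit{Proof.}
(i) $C$ is the Gram matrix of the linearly independent functions $r\mapsto e^{-x_jr}$ in $L^2(0,\infty)$.
(ii) We have $X^{-1/2}YX^{-1/2}\ge I$, so its inverse satisfies $X^{1/2}Y^{-1}X^{1/2}\le I$.
\qed

\noindent\textit{Proof of Theorem \ref{th:interp}.}
Since $K$ is positive definite, $K_{ij}=\langle u_i,u_j\rangle$ for some basis $u_1,\ldots,u_n$ of $\mathbb{R}^n$.
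Define a vector $w\in\mathbb{R}^n$ and a real matrix $S$ by
$$
\langle w,u_j\rangle=g_j,\qquad Su_j=w-x_ju_j,\qquad j=1,\ldots,n.
$$
Then $S$ is skew-symmetric, because
$$
\langle Su_i,u_j\rangle+\langle u_i,Su_j\rangle=g_i+g_j-(x_i+x_j)K_{ij}=0.
$$
Hence $\mathbb{C}^n$ has an orthonormal basis of eigenvectors of $S$, with purely imaginary eigenvalues
$\lambda_1,\ldots,\lambda_n$. Let $w_1,\ldots,w_n$ be the coordinates of $w$ in this basis.
As $(x_jI+S)u_j=w$ and $x_j$ is real and non-zero, the coordinates of $u_j$ are $w_k/(x_j+\lambda_k)$. Therefore
$$
\frac{g_j}{x_j}=K_{jj}=\|u_j\|^2=\sum_{k=1}^n\frac{|w_k|^2}{x_j^2+|\lambda_k|^2},
$$
which is (\ref{eq:interp}).
\qed

\noindent\textit{Proof of Theorem \ref{th:main}.}
The diagonal entries $g(x_i)/x_i$ of $K_g$ are non-negative, so $g$, $f$ and $h$ are non-negative.

Let $A\le B$ be $N\times N$ Hermitian matrices with eigenvalues in $(a^2,b^2)$. List the distinct numbers that are
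eigenvalues of $A$ or $B$ as $x_1^2,\ldots,x_n^2$, with $x_j\in(a,b)$. Since $n\le2N$, the matrix $K_g$ at
$x_1,\ldots,x_n$ is a principal submatrix of a $2N\times2N$ anti-L\"owner matrix, and so is positive semidefinite.
We may assume that it is positive definite. Indeed, $K_{g+\epsilon}=K_g+2\epsilon C$ is positive definite for
$\epsilon>0$, and replacing $g$ by $g+\epsilon$ only adds $\epsilon\sqrt{x}$ to $f$ and $\epsilon/\sqrt{x}$ to $h$,
so the desired inequalities pass to the limit $\epsilon\to0$.

By Theorem \ref{th:interp}, $h(x)=\sum_k m_k/(x+t_k)$ at every eigenvalue $x$ of $A$ or $B$. Also $f(x)=xh(x)$.
Thus, both for $X=A$ and for $X=B$,
$$
h(X)=\sum_{k=1}^n m_k(X+t_kI)^{-1},\qquad
f(X)=\sum_{k=1}^n m_k\left(I-t_k(X+t_kI)^{-1}\right).
$$
Since $(A+t_kI)^{-1}\ge(B+t_kI)^{-1}$ and $m_k,t_k\ge0$, we get $h(A)\ge h(B)$ and $f(A)\le f(B)$.
\qed

This completes the proof of the main theorem. We turn to the two corollaries.

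\vskip12pt
\noindent\textit{Proof of Corollary \ref{cor:int}.}
The anti-L\"owner matrices of $x\mapsto x$ have all entries equal to $1$, and $1/x=\phi_0(x)$.
So (\ref{eq:basic}) shows that (\ref{eq:int}) is sufficient.

Conversely, let $g$ be anti-L\"owner of every order and fix $c\in(a,b)$. For each $x\in(a,b)$ the function
$\psi_x(t)=x(c^2+t)/(x^2+t)$, with $\psi_x(\infty)=x$, is continuous on the compact space $[0,\infty]$.
For $\epsilon>0$ and a finite set $F\subset(a,b)$ containing $c$, let $M(F,\epsilon)$ be the set of finite positive
Borel measures $\nu$ on $[0,\infty]$ such that
$$
\left|g(x)-\int\psi_x\,d\nu\right|\le\epsilon\qquad\mbox{for all }x\in F.
$$
This set is weak-$*$ closed, and it is bounded because $\psi_c$ is the constant $c$. Hence it is weak-$*$ compact.
It is not empty: Theorem \ref{th:interp}, applied to $g+\epsilon$ on $F$, provides the element
$\sum_k m_k(c^2+t_k)^{-1}\delta_{t_k}$.
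Any finite intersection of the sets $M(F,\epsilon)$ contains another such set, so some $\nu$ lies in all of them.
Then $g(x)=\int\psi_x\,d\nu$ on $(a,b)$. This is (\ref{eq:int}) with $\alpha=c^2\nu(\{0\})$, $\beta=\nu(\{\infty\})$
and $d\mu(t)=(c^2+t)\,d\nu(t)$ on $(0,\infty)$.
\qed

\noindent\textit{Proof of Corollary \ref{cor:sign}.}
Suppose that $Z(s)\ge0$. For $\epsilon>0$, define $Z_\epsilon(s)$ by putting $g_j+\epsilon$ in place of each $g_j$.
The $(i,j)$ entry of $Z_\epsilon(s)-Z(s)$ is $2\epsilon/(x_i+x_j)$ if $s_i=s_j$, and $0$ otherwise.
By Proposition \ref{prop:facts}(i), applied to each of the two sign classes, $Z_\epsilon(s)$ is positive definite.
Theorem \ref{th:interp}, at the points $s_jx_j$, now gives
$$
s_j(g_j+\epsilon)=\sum_{k=1}^n m_k\,\phi_{t_k}(s_jx_j),\qquad j=1,\ldots,n.
$$
Each $\phi_t$ is odd, so these equations remain true when $s$ is replaced by any other sign vector $s'$.
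By (\ref{eq:basic}), $Z_\epsilon(s')\ge0$, and letting $\epsilon\to0$ gives $Z(s')\ge0$.
\qed

\end{document}
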